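\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ic}{\mathrm i}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tS}{\widetilde S}

\begin{document}

\title[Esseen's theorem for stationary processes]{Esseen's theorem and exact Wasserstein asymptotics for weakly dependent stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the term of order $n^{-1/2}$ in the central limit theorem for the partial sums $S_n$ of a causal Bernoulli shift. We assume three moments and $\sum_k\sqrt k\,\theta_k<\infty$ for the physical dependence coefficients. Neither exponent can be lowered, and no smoothness, Markov or spectral condition is imposed. The term consists of the Edgeworth polynomial and an explicit periodic function. In particular, the second order Edgeworth expansion is valid if and only if $\E e^{\ic tS_n}\to0$ for every $t\ne0$. Given $p+2$ moments, we obtain the corresponding expansion of the quantile function in $L^p$, for every $p\ge1$. It gives the exact limit of the rescaled Wasserstein distance $W_p$ and proves, for dependent sequences, a conjecture of Jirak, Wu and Zhao.
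\end{abstract}

\maketitle

\section{Introduction}

Let $(X_k)_{k\in\Z}$ be a stationary sequence of centred real random variables, and put $S_n=X_1+\dots+X_n$. If the dependence is weak, $S_n/\sqrt n$ is asymptotically normal and the error is usually of order $n^{-1/2}$. For independent summands with three moments this error is known exactly. Esseen \cite{Es45} showed that the second order Edgeworth expansion $\Psi_n$, defined in \eqref{eq:Psi} below, satisfies
\begin{equation}\label{eq:edge}
\sup_{y\in\R}\big|\P(S_n\le y)-\Psi_n(y)\big|=o(n^{-1/2})
\end{equation}
if and only if $X_0$ is non-lattice, and that a sawtooth term has to be added otherwise.

For dependent summands there are two classical routes to \eqref{eq:edge}. The spectral method applies to Markov chains and dynamical systems whose transfer operators are well behaved, and requires a non-arithmeticity condition \cite{GuH,HP,FL}. The method of G\"otze and Hipp \cite{GH83} needs no Markov structure, but assumes a conditional Cram\'er condition and exponential mixing. Lahiri \cite{La} allows polynomial mixing in exchange for more moments. The conditional Cram\'er condition is not necessary, as the finite range case shows \cite{GH89}.

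Jirak, Wu and Zhao \cite{JWZ} studied Bernoulli shifts with slightly more than three moments and coupling coefficients that are summable with weight $k^2$. They proved that \eqref{eq:edge} holds if and only if a \emph{Berry--Esseen characteristic} is $o(n^{-1/2})$. This characteristic is the high frequency part of the smoothing integral for $S_n$, so one still has to estimate that integral to precision $o(n^{-1/2})$. Their criterion leaves open which processes satisfy \eqref{eq:edge}, and what the error is for those that do not. They proved a similar criterion for the Wasserstein metric $W_1$ and conjectured that it extends to $W_p$, $p>1$, at least for i.i.d.\ sequences.

We settle these questions. Our only dependence assumption is
\begin{equation}\label{eq:dep}
\sum_{k\ge1}\sqrt k\,\theta_{k,q}<\infty,
\end{equation}
where $\theta_{k,q}$ is the physical dependence coefficient in $L^q$. With $q=3$ we prove that
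\begin{equation}\label{eq:crit}
\eqref{eq:edge}\text{ holds}\quad\Longleftrightarrow\quad \E e^{\ic tS_n}\to0\ \text{ for every }t\ne0 .
\end{equation}
No rate and no uniformity in $t$ is required. For independent summands the right side is Esseen's condition.

\subsection{The exact second order term}
The criterion \eqref{eq:crit} comes from an expansion that holds for every process in the class, Theorem \ref{thm:main}. The total effect of one innovation on all later summands determines a span $h\ge0$. If $h=0$, then \eqref{eq:edge} holds. If $h>0$, the process is lattice up to a coboundary, and Esseen's sawtooth appears, averaged over the two boundary terms. The average can vanish, so non-arithmeticity is sufficient for \eqref{eq:edge} but not necessary.

The closest earlier result under \eqref{eq:dep} is due to Jirak \cite{J26}, following \cite{J16,J23}. Under a monotone version of \eqref{eq:dep} he proves the bound $O(n^{-1/2})$ in the Kolmogorov metric and in $W_1$, also for two-sided shifts. For causal shifts we replace both bounds by exact asymptotics.

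\subsection{The Wasserstein metrics $W_p$}
For i.i.d.\ summands with $p+2$ moments, the rate $n^{-1/2}$ in $W_p$ is due to Rio \cite{R09} for $1<p\le2$ and to Bobkov \cite{Bo} for all $p$. The limit of $\sqrt n\,W_p$ was found by Esseen \cite{Es58} for $p=1$ and by Rio \cite{R11} for $p\le2$. Bobkov obtained expansions under Cram\'er's condition. Under dependence, optimal rates are known for $p=1$ and $p=2$ under projective conditions \cite{DR,DMR}, for locally dependent summands \cite{LA}, and under hypotheses of spectral type \cite{Ha}.

Theorem \ref{thm:wass} covers every $p\ge1$ under \eqref{eq:dep} with $q=p+2$. It shows that, up to $o(1)$ in $L^p$, the sum $S_n$ is a quadratic polynomial of a Gaussian variable, passed through an explicit rounding map. We know of no earlier proof even of the bound $O(n^{-1/2})$ for $p>1$ under this condition.

\subsection{Optimality and scope}
The exponent $1/2$ in \eqref{eq:dep} and the moment orders $3$ and $p+2$ cannot be lowered, see Remarks \ref{rem:sharp} and \ref{rem:sharpW}. We treat real valued causal shifts and the second order term only. The fractional and $n^{-1}$ error bounds of \cite{JWZ} are not addressed.

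\subsection{The approach}
As in \cite{LXW,J26}, we split the process into dyadic levels according to the range of dependence. Condition \eqref{eq:dep} makes the costs of removing these levels summable. For characteristic functions we remove a level by a local expansion of Stein--Tikhomirov type \cite{Ti}. The necessary decay comes from a crude bound on each of ten independent stretches. Levels with range comparable to $n$ are handled by a weighted concentration inequality, in the spirit of the randomized inequalities of Chen and Shao \cite{CS} that also underlie \cite{J26}.

For $W_p$ we remove a level by estimating a velocity field with truncated exchangeable pairs, an idea of Bonis \cite{Bon}. This needs an independent Gaussian summand with variance of order $n$. We show that $S_n$ itself contains such a summand, up to a bounded error.

\subsection{Structure and outline}
Sections \ref{sec:K} and \ref{sec:W} state the results, and Section \ref{sec:ex} gives examples. Section \ref{sec:tech} states four technical propositions. They rest on the lemmas of Section \ref{sec:lem} and are proved in Sections \ref{sec:pf1} and \ref{sec:pf2}. The main results are deduced in Sections \ref{sec:pfK} and \ref{sec:pfW}.

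\section{Main Results: Kolmogorov Metric}\label{sec:K}

Let $(\eps_k)_{k\in\Z}$ be i.i.d.\ elements of a measurable space, and let
\[
X_k=\mathsf f(\eps_k,\eps_{k-1},\dots)
\]
for a measurable real function $\mathsf f$. Let $(\eps_k')$ be an independent copy of $(\eps_k)$, and obtain $X_k'$ from $X_k$ by replacing $\eps_0$ with $\eps_0'$. Wu's coefficients \cite{Wu} are $\theta_{k,q}=\|X_k-X_k'\|_q$, $k\ge0$.

\begin{ass}\label{ass}
For a given $q\ge3$,
\begin{enumerate}
\item[(A1)] $\E|X_0|^q<\infty$ and $\E X_0=0$,
\item[(A2)] $\sum_{k\ge1}\sqrt k\,\theta_{k,q}<\infty$,
\item[(A3)] $\sigma^2=\sum_{k\in\Z}\E X_0X_k>0$.
\end{enumerate}
\end{ass}

The limit $\kappa=\lim_n n^{-1}\E S_n^3$ then exists (Lemma \ref{lem:third}). With $\Phi$ and $\phi$ the standard normal distribution function and density, put
\begin{equation}\label{eq:Psi}
\Psi_n(y)=\Phi(x)+\frac{\kappa}{6\sigma^3\sqrt n}(1-x^2)\phi(x),\qquad x=\frac y{\sigma\sqrt n}.
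\end{equation}

The arithmetic of the process is governed by
\[
\xi=\sum_{k\ge0}(X_k-X_k'),\qquad \Gamma=\{t\in\R: e^{\ic t\xi}=1\text{ a.s.}\}.
\]
By (A3) and Lemma \ref{lem:basic}(iv), $\xi$ is not a.s.\ zero. Hence the closed group $\Gamma$ is either $\{0\}$, in which case we put $h=0$, or $(2\pi/h)\Z$ for some $h>0$. We call $h$ the \emph{span}.

\begin{prop}\label{prop:span}
Let Assumption \ref{ass} hold and $h>0$. There are $a\in\R$ and variables $G_k=\mathsf g(\eps_k,\eps_{k-1},\dots)\in[0,h)$ such that
\begin{equation}\label{eq:cob}
X_k\equiv a+G_k-G_{k-1}\pmod h\quad\text{a.s.}
\end{equation}
Modulo $h$, the number $a$ is unique and $G_k$ is unique up to an additive constant. Conversely, a congruence of this form modulo any $h'>0$ implies $\xi\in h'\Z$ a.s.
\end{prop}

Let $G,G'$ be independent copies of $G_0$, write $\{\cdot\}$ for the fractional part, and define
\[
\omega(y)=h\,\E\Big[\frac12-\Big\{\frac{y-G+G'}h\Big\}\Big].
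\]
If $h=0$, put $a=G_k=0$ and $\omega=0$. For $h>0$ the function $\omega$ has period $h$, mean zero, and Fourier coefficient $|\E e^{\ic tG}|^2/(\ic t)$ at $t\in\Gamma\setminus\{0\}$. It is odd at its continuity points, $|\omega|\le h/2$, and
\[
\mathcal R(y)=y+\omega(y)
\]
is nondecreasing and right continuous. The corrected expansion is
\[
\Upsilon_n(y)=\Psi_n(y)+\frac1{\sigma\sqrt n}\,\phi\Big(\frac y{\sigma\sqrt n}\Big)\,\omega(y-na).
\]

\begin{thm}\label{thm:main}
Let Assumption \ref{ass} hold with $q=3$. There are $\delta_n\to0$ such that, for all $y\in\R$ and all large $n$,
\begin{equation}\label{eq:main}
\Upsilon_n(y-\delta_n)-\frac{\delta_n}{\sqrt n}\ \le\ \P(S_n\le y)\ \le\ \Upsilon_n(y+\delta_n)+\frac{\delta_n}{\sqrt n}.
\end{equation}
If $G$ is constant, which includes the case $h=0$, or if $G$ has no atoms, then
\[
\sup_y|\P(S_n\le y)-\Upsilon_n(y)|=o(n^{-1/2}).
\]
\end{thm}

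In general the shifts in \eqref{eq:main} cannot be omitted, see Section \ref{sec:shift}.

\begin{cor}\label{cor:iff}
Let Assumption \ref{ass} hold with $q=3$. Then
\begin{align*}
\lim_{n\to\infty}\sqrt n\,\sup_y|\P(S_n\le y)-\Psi_n(y)|&=\frac{\|\omega\|_\infty}{\sigma\sqrt{2\pi}},\\
\lim_{n\to\infty}\sqrt n\,\sup_x|\P(S_n\le x\sigma\sqrt n)-\Phi(x)|&=\frac1{\sigma\sqrt{2\pi}}\Big(\|\omega\|_\infty+\frac{|\kappa|}{6\sigma^2}\Big).
\end{align*}
Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] The expansion \eqref{eq:edge} holds.
\item[(ii)] It holds along some subsequence.
\item[(iii)] $\E e^{\ic tS_n}\to0$ for every $t\ne0$.
\item[(iv)] Either $h=0$, or $G$ is uniformly distributed on $[0,h)$.
\end{enumerate}
\end{cor}

For independent summands the second limit is Esseen's constant \cite{Es56}.

\begin{rem}
We have $\E S_n^2=n\sigma^2+o(\sqrt n)$, so using the exact moments of $S_n$ in \eqref{eq:Psi} changes $\Psi_n$ by $o(n^{-1/2})$. The assumptions of \cite[Theorem 2.2]{JWZ} imply ours. Under them, (iii) and (iv) therefore describe exactly when the Berry--Esseen characteristic is $o(n^{-1/2})$.
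\end{rem}

\begin{rem}\label{rem:sharp}
Three moments are needed to define $\kappa$. For each $\beta<1/2$, \cite[Proposition 3.2]{J26} gives a causal shift with $\sigma=1$ and $\sum_k k^\alpha\theta_{k,q}<\infty$ for all $\alpha<\beta$ and all $q$, such that $S_n/\sqrt n$ is at distance of order $n^{-\beta}$ from the centred Gaussian laws. This holds in the Kolmogorov metric and in $W_1$. Thus the exponent in (A2) is optimal here and in the next section.
\end{rem}

\section{Main Results: Wasserstein Metric}\label{sec:W}

Write $Q_V$ for the quantile function of a random variable $V$, so that $W_p(V,V')=\|Q_V-Q_{V'}\|_{L^p(0,1)}$. Define the rounding map $\mathcal R^{-1}$ and its displacement $\varrho$ by
\[
\mathcal R^{-1}(y)=\inf\{u:\mathcal R(u)\ge y\}=y+\varrho(y).
\]
Then $\varrho$ has period $h$ and $|\varrho|\le h/2$. If $h>0$ and $G$ is constant, $\mathcal R^{-1}$ rounds to the nearest point of $h\Z$. If $\omega=0$, it is the identity. Let $Z$ be standard normal, and let $U$ be independent of $Z$ and uniform on $[0,h]$.

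\begin{thm}\label{thm:wass}
Let $p\ge1$, and let Assumption \ref{ass} hold with $q=p+2$. Put
\[
\zeta_n=\sigma\sqrt n\,Z+\frac\kappa{6\sigma^2}(Z^2-1).
\]
Then
\begin{equation}\label{eq:quant}
\big\|Q_{S_n}(\Phi(Z))-\zeta_n-\varrho(\zeta_n-na)\big\|_p\to0 .
\end{equation}
Consequently,
\[
\lim_{n\to\infty}\sqrt n\,W_p\Big(\frac{S_n}{\sqrt n},\sigma Z\Big)=\Big\|\frac\kappa{6\sigma^2}(Z^2-1)+\varrho(U)\Big\|_p .
\]
\end{thm}

Following \cite{JWZ}, we can represent the Edgeworth expansion by a probability law. Let $M_1,M_2,\dots$ be i.i.d.\ and non-lattice, with mean zero, variance $\sigma^2$, third moment $\kappa$ and $p+2$ finite moments. A normal plus a centred gamma variable of suitable sign will do.

\begin{cor}\label{cor:conj}
Under the assumptions of Theorem \ref{thm:wass},
\[
\lim_{n\to\infty}\sqrt n\,W_p\Big(\frac{S_n}{\sqrt n},\frac{M_1+\dots+M_n}{\sqrt n}\Big)=\|\varrho(U)\|_p .
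\]
The limit is zero if and only if the conditions of Corollary \ref{cor:iff} hold.
\end{cor}

This is the extension to $W_p$ conjectured in \cite[Section 3]{JWZ}, with an explicit condition in place of the characteristic. The condition does not depend on $p$.

\begin{rem}\label{rem:sharpW}
Let the $X_k$ be i.i.d.\ and symmetric with $\P(|X_0|>y)\asymp y^{-\alpha}$, $2<\alpha<p+2$. For $y=\sqrt n\log n$ we have $\P(|S_n|>y)\ge cny^{-\alpha}$, while the Gaussian tail at $y/2$ is negligible. Hence $W_p(S_n,\sigma\sqrt nZ)^p\ge cny^{p-\alpha}\to\infty$. The order $p+2$ is therefore optimal.
\end{rem}

\section{Examples}\label{sec:ex}

The coefficients $\theta_{k,q}$ are at most twice those of \cite{JWZ}. Thus (A2) holds for the stationary functions of linear processes, iterated random maps and GARCH processes discussed there. Whenever $\xi$ is not concentrated on a lattice, \eqref{eq:edge} follows. We illustrate the remaining case.

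\subsection{Linear processes}
Let $X_k=\sum_{j\ge0}\alpha_j\eps_{k-j}$, with centred nondegenerate $\eps_0\in L^q$, $\sum_j\sqrt j|\alpha_j|<\infty$ and $A=\sum_j\alpha_j\ne0$. Then $\xi=A(\eps_0-\eps_0')$, so $h=0$ if $\eps_0$ is non-lattice. Suppose instead that $\eps_0$ is lattice with maximal span one. Then $h=|A|$ and $G_k\equiv-\sum_{j\ge0}A_j\eps_{k-j}$, where $A_j=\sum_{i>j}\alpha_i$. Since $\sum_jA_j^2<\infty$, the product $\prod_j|\E e^{\ic tA_j\eps_0}|$ vanishes only if one of its factors does. So \eqref{eq:edge} holds if and only if for every integer $k\ge1$ there is a $j$ with $\E\exp(2\pi\ic kA_j\eps_0/A)=0$.

Take $X_k=\alpha X_{k-1}+\eps_k$ with $|\alpha|<1$ and fair signs $\eps_k=\pm1/2$. The condition says that for every $k\ge1$ some $k\alpha^j$, $j\ge1$, lies in $\frac12+\Z$. The case $k=1$ forces $|\alpha|^r=1/2$ for some $r$. Conversely, if $|\alpha|^r=1/2$ and $k$ is $2^v$ times an odd number, then $j=r(v+1)$ works. Hence \emph{this autoregression admits an Edgeworth expansion if and only if $|\alpha|=2^{-1/r}$ for an integer $r\ge1$.}

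\subsection{The shifts in Theorem \ref{thm:main}}\label{sec:shift}
Let $\eps_k=\pm1$ be fair signs and $X_k=\eps_k+G_k-G_{k-1}$, where
\[
G_k=\sum_{i\ge10}2^{-4^i}\,\ind\{\eps_k+\dots+\eps_{k-4^i+1}=0\}.
\]
Assumption \ref{ass} holds, $h=2$, $a=\sigma=1$ and $\P(G_0\ne0)<1/4$. Let $n=4^i$ with $i\ge10$. On the event $\{\eps_1+\dots+\eps_n=0,\ G_0=0\}$ we have $S_n>0$. As $G_0$ is independent of $\eps_1,\dots,\eps_n$, this gives $\P(S_n\le0)<1/2$. But $\Upsilon_n(0)=\frac12+\P(G=G')/\sqrt{2\pi n}$. The error at $y=0$ is thus not $o(n^{-1/2})$.

\section{Main Technical Results and Notation}\label{sec:tech}

From now on Assumption \ref{ass} holds and $n$ is large. Constants $C,c>0$ may depend on the process and on $p$, but not on $n,y,t,L,\lambda$. Intervals of indices consist of integers. The letter $L$ always denotes a power of two.

For a function $F$ of the innovations and $A\subset\Z$, obtain $F^A$ by replacing $\eps_j$ with $\eps_j'$ for $j\in A$. Put $\nabla_AF=F-F^A$, and let $\E_AF$ be the expectation over $(\eps_j)_{j\in A}$ only. For $A=\{j\}$ we write $\nabla_j$ and $\E_j$. Let $\mathcal F_j=\sigma(\eps_i:i\le j)$ and
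\[
P_jF=\E[F|\mathcal F_j]-\E[F|\mathcal F_{j-1}]=\E[\nabla_jF|\mathcal F_j].
\]
Write $\theta_k=\theta_{k,q}$, $\Theta_r=\sum_{k\ge r}\theta_k$ and $c_L=\sqrt L\,\Theta_L$. By (A2),
\begin{equation}\label{eq:sum}
\sum_Lc_L<\infty,\qquad\sqrt r\,\Theta_r\to0,\qquad\sum_{r\ge0}\Theta_r^2<\infty .
\end{equation}
Put $X_k^{[r]}=\E[X_k|\eps_k,\dots,\eps_{k-r+1}]$, $X_k^{[\infty]}=X_k$ and $S^{[r]}=\sum_{k=1}^nX_k^{[r]}$. By Jensen's inequality, $\|\nabla_jX_k^{[r]}\|_q\le\theta_{k-j}$. Let $m=m(n)$ be the largest power of two not exceeding $n/200$, and put $\tS_n=S^{[m]}$.

The first two propositions treat low and bounded frequencies. We write $\hat f(t)=\int f(u)e^{-\ic tu}du$, and $\psi_n(t)=e^{-n\sigma^2t^2/2}(1-\ic n\kappa t^3/6)$ for the characteristic function of $\Psi_n$.

\begin{prop}\label{prop:low}
There are $t_0,c_0>0$ with $t_0h<\pi$, and $\epsilon_n\to0$, such that for $|t|\le t_0$
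\[
|\E e^{\ic t\tS_n}-\psi_n(t)|\le\epsilon_n(\sqrt n\,t^2+n|t|^3)e^{-c_0nt^2}+C|t|n^{-3/2}.
\]
\end{prop}

\begin{prop}\label{prop:loc}
Let $f$ be a Schwartz function with $\hat f$ compactly supported. Uniformly in $y$,
\[
\sigma\sqrt n\,\E f(S_n-y)=\phi\Big(\frac y{\sigma\sqrt n}\Big)\sum_{t\in\Gamma}\hat f(t)\,|\E e^{\ic tG}|^2e^{\ic t(na-y)}+o(1).
\]
\end{prop}

We fix a symmetric variable $Y$, independent of everything else, whose density is a Schwartz function and whose characteristic function $\varphi_Y$ vanishes outside $[-t_0,t_0]$. Such a density is obtained by squaring and normalizing a real even Schwartz function with small Fourier support.

For the other two propositions let $q=p+2$. For sequences of variables in $L^p$, write $V_n\approx V_n'$ if they can be coupled so that
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\E\big(|V_n-V_n'|-M\big)_+^p=0 .
\]
The quantile coupling minimizes every convex cost. Hence $V_n\approx V_n'$ means that $|Q_{V_n}-Q_{V_n'}|^p$ is uniformly integrable on $(0,1)$. So $\approx$ is an equivalence relation, and it is preserved when the same independent summand is added on both sides. It holds if $W_p(V_n,V_n')\to0$ or if $W_{p+2}(V_n,V_n')$ is bounded. In relations of this kind, different summands are independent.

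\begin{prop}\label{prop:smooth}
For every $\eta>0$ we have $\tS_n+\eta\sigma\sqrt n\,Z\approx\sigma\sqrt{(1+\eta^2)n}\,Z$.
\end{prop}

\begin{prop}\label{prop:comp}
There are an integer $N$, a number $\eta>0$ and variables $V_n$ such that the sum of $N$ independent copies of $\tS_n$ is $\approx\eta\sigma\sqrt n\,Z+V_n$.
\end{prop}

\section{Main Lemmas}\label{sec:lem}

\subsection{Moments}

\begin{lem}\label{lem:basic}
Let $I$ be an interval and $1\le r\le r'\le\infty$.
\begin{enumerate}
\item[(i)] $\|F-\E_AF\|_q\le\|\nabla_AF\|_q\le C(\sum_{j\in A}\|\nabla_jF\|_q^2)^{1/2}$ for $F\in L^q$.
\item[(ii)] $\|\sum_{k\in I}X_k^{[r]}\|_q\le C|I|^{1/2}$ and $\|\sum_{k\in I}(X_k^{[r']}-X_k^{[r]})\|_q\le C|I|^{1/2}\Theta_r$ for finite $I$.
\item[(iii)] $\|\sum_{k\in I}\nabla_j(X_k^{[r']}-X_k^{[r]})\|_q\le Cr^{-1/4}$, also for infinite $I$.
\item[(iv)] $\sigma=\|\E[\xi|\mathcal F_0]\|_2$ and $\E S_n^2=n\sigma^2+o(\sqrt n)$.
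\end{enumerate}
\end{lem}

\begin{proof}
We use Burkholder's inequality $\|\sum d_i\|_q^2\le C\sum\|d_i\|_q^2$ for martingale differences.

(i) The first bound is Jensen's inequality. For the second, note that $\|\nabla_AF\|_q\le2\|F-\E_AF\|_q$, and integrate out the innovations in $A$ one at a time. This gives reverse martingale differences with norms at most $\|\nabla_jF\|_q$.

(ii) Put $X_k^{[0]}=0$. For fixed $i\ge0$, the variables $X_k^{[i+1]}-X_k^{[i]}$ are martingale differences as $k$ decreases, with norm at most $\theta_i$. Sum over $k$, then over $i$.

(iii) Terms with $k<j$ vanish. By (ii), those with $j\le k<j+\sqrt r$ contribute at most $Cr^{1/4}\Theta_r$. The others contribute at most $2\Theta_{\lceil\sqrt r\rceil}$. Now use \eqref{eq:sum}.

(iv) We have $\E X_0X_k=\sum_j\E[P_jX_0\,P_jX_k]$. Summing over $k$ gives the formula for $\sigma$. Also $|\E X_0X_k|\le\sum_i\theta_i\theta_{i+|k|}$, so $\sum_k\sqrt{|k|}\,|\E X_0X_k|<\infty$. Hence $n\sigma^2-\E S_n^2=\sum_k(|k|\wedge n)\E X_0X_k=o(\sqrt n)$.
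\end{proof}

In particular,
\begin{equation}\label{eq:tilde}
\|S_n-\tS_n\|_q\to0,\qquad\Var\tS_n=n\sigma^2+o(\sqrt n).
\end{equation}

For $L\le n$, put $b=\lceil n/L\rceil$, $B_j=((j-1)L,jL]\cap[1,n]$ and $I_j=((j-3)L,jL]$. An \emph{array of scale $L$} is a family of centred variables $(u_j,w_j)_{j\le b}$ in which $u_j$ and $w_j$ are functions of $(\eps_i)_{i\in I_j}$. Given an array and $\lambda\in[0,1]$, we write
\[
R=\sum_jw_j,\qquad T_\lambda=\sum_j(u_j+\lambda w_j).
\]
The \emph{standard array} is given by $u_j=\sum_{k\in B_j}X_k^{[L]}$ and $w_j=\sum_{k\in B_j}(X_k^{[2L]}-X_k^{[L]})$. Its sum is $T_{L,\lambda}=(1-\lambda)S^{[L]}+\lambda S^{[2L]}$. By Lemma \ref{lem:basic}(ii), for $L\le m/2$,
\begin{equation}\label{eq:std}
\|u_j\|_q\le C\sqrt L,\quad\|w_j\|_q\le Cc_L,\quad|\Var T_{L,\lambda}-\Var\tS_n|\le Cn\Theta_L .
\end{equation}
For this array put
\begin{equation}\label{eq:nbh}
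N_j=\sum_{|i-j|\le2}(u_i+\lambda w_i),\qquad N_j'=\sum_{|i-j|\le4}(u_i+\lambda w_i).
\end{equation}
Both have $L^q$ norm at most $C\sqrt L$. Moreover, $w_j$ is independent of $T_{L,\lambda}-N_j$, and $(w_j,N_j)$ is independent of $T_{L,\lambda}-N_j'$.

\begin{lem}\label{lem:third}
The limits $\kappa=\lim_nn^{-1}\E S_n^3$ and $\kappa_L=\lim_nn^{-1}\E(S^{[L]})^3$ exist, and $\kappa_L\to\kappa$.
\end{lem}

\begin{proof}
The limit $\kappa_L$ exists because $X^{[L]}$ is stationary with finite range. For the standard array,
\[
\E[w_jT_{L,\lambda}^2]=\E[w_jN_j^2]+2\E[w_jN_j(N_j'-N_j)]=O(c_LL).
\]
Summing over $j$ and integrating over $\lambda$ gives $|\E(S^{[2L]})^3-\E(S^{[L]})^3|\le Cnc_L$. Also $\E S_n^3-\E\tS_n^3=o(n)$ by \eqref{eq:tilde}. Thus $\limsup_n|n^{-1}\E S_n^3-\kappa_L|\le C\sum_{L'\ge L}c_{L'}$, which tends to zero.
\end{proof}

\subsection{Decay of characteristic functions}

\begin{lem}\label{lem:decay}
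There are $t_0,c_1>0$ and $L_0$ with the following properties.
\begin{enumerate}
\item[(i)] Let $L_0\le L\le m/2$, let $H\subset[1,n]$ be an interval with $|H|\ge n/4$, and let $\Xi$ be an integrable function of the innovations outside $H$. Then
\[
|\E\,\Xi e^{\ic tT_{L,\lambda}}|\le C\,\E|\Xi|\,(e^{-c_1nt^2}+n^{-2}),\qquad|t|\le t_0 .
\]
\item[(ii)] If $\mathcal K$ is compact and disjoint from $\Gamma$, then $\sup_{t\in\mathcal K}|\E e^{\ic t\tS_n}|=O(n^{-2})$.
\end{enumerate}
\end{lem}

We may and do assume that $t_0h<\pi$ and $c_1\le\sigma^2/4$.

\begin{proof}
\emph{Step 1: factorization.} Let $F$ be a sum of terms that each depend on at most $D$ consecutive innovations. Let $A_1,\dots,A_K$ be intervals with disjoint $D$-neighbourhoods, and let $A$ be their union. No term involves two of these intervals, so
\[
|\E_Ae^{\ic tF}|=\prod_{i}|\E_{A_i}e^{\ic tF}| .
\]
The $i$th factor depends only on the innovations in the neighbourhood of $A_i$. The factors are therefore independent of each other, and of any $\Xi$ that does not involve these neighbourhoods.

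Apply this to $T=T_{L,\lambda}$ with $D=m$ and ten intervals $J$ of length $m$ whose neighbourhoods lie in $H$. For (i) it then suffices to show that, for each such $J$,
\begin{equation}\label{eq:crude}
\E|\E_Je^{\ic tT}|\le C(e^{-cnt^2}+n^{-1/5}).
\end{equation}

\emph{Step 2: shortening the range.} For $0<|t|\le t_0$ put
\[
d=\lfloor t_0^2/t^2\rfloor,\qquad K=\big\lfloor\min\{m/(3d),\log^2n\}\big\rfloor .
\]
If $K=0$, then $nt^2\le C$ and \eqref{eq:crude} is trivial. Otherwise put $D=\lfloor m/(3K)\rfloor\ge d$. Choose intervals $A_1,\dots,A_K$ of length $d$ with disjoint $D$-neighbourhoods inside $J$, and let $A$ be their union. Put $F=(1-\lambda)S^{[L\wedge D]}+\lambda S^{[(2L)\wedge D]}$. By Lemma \ref{lem:basic}(i) and (iii),
\[
|t|\,\|(T-F)-\E_A(T-F)\|_1\le C|t|\sqrt{Kd}\,D^{-1/4}\le Cn^{-1/5}.
\]
Jensen's inequality and Step 1 now give
\begin{equation}\label{eq:prod}
\E|\E_Je^{\ic tT}|\le\E|\E_Ae^{\ic tT}|\le\prod_{i=1}^K\big(\E\cos(t\nabla_{A_i}F)\big)^{1/2}+Cn^{-1/5}.
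\end{equation}
Here we used that $\E|\E_{A_i}e^{\ic tF}|^2=\E\cos(t\nabla_{A_i}F)$.

\emph{Step 3: one factor.} Let $j\in A$. By Lemma \ref{lem:basic}(iii), $\nabla_jF$ is within $C(L\wedge D)^{-1/4}$ in $L^3$ of $\sum_{k\ge j}\nabla_jX_k$, which is a shifted copy of $\xi$. So $\|P_jF\|_2^2\ge\sigma^2/2$ if $L_0$ is large. Since $P_j\E_{A_i}F=0$ for $j\in A_i$,
\[
\E(\nabla_{A_i}F)^2=2\|F-\E_{A_i}F\|_2^2\ge2\sum_{j\in A_i}\|P_jF\|_2^2\ge\sigma^2d .
\]
Also $\|\nabla_{A_i}F\|_3\le C\sqrt d$. Therefore
\[
\E\cos(t\nabla_{A_i}F)\le1-\sigma^2t^2d/2+C|t|^3d^{3/2}.
\]
As $t^2d\in[t_0^2/2,t_0^2]$, this is at most $1-c$ once $t_0$ is fixed and small. The product in \eqref{eq:prod} is then at most $e^{-cK}$, which proves \eqref{eq:crude}.

For (ii), note that $\tS_n=T_{m/2,1}$, and repeat the argument with $d=1$. Now $\E\cos(t\nabla_jF)\to\E\cos(t\xi)$ uniformly on $\mathcal K$, and $\sup_{\mathcal K}\E\cos(t\xi)<1$.
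\end{proof}

\subsection{A weighted concentration inequality}
Put $S_\lambda^\circ=\tS_n+\lambda(S_n-\tS_n)$, $J_1=[1,n/4]$ and $J_2=(n/2,3n/4]$.

\begin{lem}\label{lem:conc}
There are events $\Omega_n$ with $\P(\Omega_n^c)=o(n^{-1/2})$ such that the following holds. For $J\in\{J_1,J_2\}$, $\lambda\in[0,1]$, $y\in\R$ and every function $\Xi\ge0$ of the innovations,
\[
\E\big[\Xi\,\ind\{|S_\lambda^\circ-y|\le1\}\ind_{\Omega_n}\big]\le C\Big(n^{-1/2}\|\Xi\|_2+\max_{j\in J}\|\nabla_j\Xi\|_2\Big).
\]
In particular, $\sup_y\P(|S_n-y|\le1)\le Cn^{-1/2}$.
\end{lem}

\begin{proof}
Write $T=S_\lambda^\circ$ and $\beta_j=\nabla_jT$, so that $\|\beta_j\|_2\le C$. Let $g$ be the function $u\mapsto u-y$ truncated to $[-2,2]$. The product $\beta_j\nabla_jg(T)$ is nonnegative, and it is at least $\beta_j^2\wedge1$ if $|T-y|\le1$. Exchanging $\eps_j$ and $\eps_j'$ gives
\[
\E[\Xi\beta_j\nabla_jg(T)]=2\E[\Xi g(T)\beta_j]-\E[g(T^{\{j\}})\beta_j\nabla_j\Xi].
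\]
With $\mathcal N=\sum_{j\in J}(1-\E_j)T$, we obtain
\begin{equation}\label{eq:pair}
\E\Big[\Xi\,\ind\{|T-y|\le1\}\sum_{j\in J}(\beta_j^2\wedge1)\Big]\le4\|\Xi\|_2\|\mathcal N\|_2+Cn\max_{j\in J}\|\nabla_j\Xi\|_2 .
\end{equation}
The operators $1-\E_j$ are commuting orthogonal projections. For $i\le j$, the operator $1-\E_j$ annihilates the summands of $T$ with index $k<j$, so $\|(1-\E_i)(1-\E_j)T\|_2\le\Theta_{j-i}$. By \eqref{eq:sum},
\[
\|\mathcal N\|_2^2=\sum_{i,j\in J}\|(1-\E_i)(1-\E_j)T\|_2^2\le Cn .
\]

It remains to bound the sum in \eqref{eq:pair} from below. Let $D=\lfloor n^{9/10}\rfloor$ and $\bar\beta_j=\nabla_jS^{[D]}$. The variables $\bar\beta_j^2\wedge1$, $j\in J$, are $2D$-dependent, with a common mean that tends to $\E(\xi^2\wedge1)>0$. Hoeffding's inequality, applied to each residue class modulo $2D$, shows that their sum exceeds $2cn$ outside an event of probability $2De^{-c'n/D}$. By Lemma \ref{lem:basic}(iii),
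\[
\Big\|\sup_\lambda\sum_{j\in J}|\beta_j-\bar\beta_j|\Big\|_3\le CnD^{-1/4}.
\]
By Markov's inequality, $\inf_\lambda\sum_{j\in J}(\beta_j^2\wedge1)\ge cn$ for both choices of $J$, outside an event of probability $O(D^{-3/4})=o(n^{-1/2})$. This defines $\Omega_n$.
\end{proof}

By covering $\R$ with unit intervals, we may replace the indicator of $|S_\lambda^\circ-y|\le1$ by $|f(S_\lambda^\circ-y)|$ for any Schwartz function $f$. The constant then depends on $f$.

\begin{lem}\label{lem:repl}
If $f'$ is a Schwartz function, then
\[
\sup_y\E|f(S_n-y)-f(\tS_n-y)|=o(n^{-1/2}).
\]
\end{lem}

\begin{proof}
Write $S_n-\tS_n=R_1+R_2$, where $R_1$ collects the terms with $k>n/2$ and $R_2$ the others. Then $\|R_i\|_2\le C\sqrt n\,\Theta_m\to0$. For $j\in J_1$ we have $\|\nabla_jR_1\|_2\le2\Theta_{\lfloor n/4\rfloor}=o(n^{-1/2})$, and for $j\in J_2$ we have $\nabla_jR_2=0$. The expectation in question is at most
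\[
2\|f\|_\infty\P(\Omega_n^c)+\sum_{i=1}^2\int_0^1\E\big[|R_i|\,|f'(S_\lambda^\circ-y)|\ind_{\Omega_n}\big]d\lambda .
\]
Apply Lemma \ref{lem:conc} with $\Xi=|R_i|$ and $J=J_i$.
\end{proof}

\subsection{Transport along an array}

\begin{lem}\label{lem:transport}
Let $p\ge1$. Consider an array with $\|u_j\|_{p+2}\le\ell$ and $\|w_j\|_{p+2}\le\delta\le\ell$. Let $v$ and $\nu>0$ be such that $s_\lambda^2:=v-\Var T_\lambda\ge\nu b\ell^2$ for all $\lambda\in[0,1]$. Then
\[
W_p(T_0+s_0Z,\,T_1+s_1Z)\le C_{p,\nu}\,\delta .
\]
\end{lem}

\begin{proof}
\emph{Step 1: the velocity.} Let $F_\lambda$ and $g_\lambda$ be the distribution function and density of $T_\lambda+s_\lambda Z$. Fix $\lambda$ and $y$, drop the index $\lambda$ from $T$ and $s$, and put $z=(y-T)/s$. Since $s\,\partial_\lambda s=-\E RT$,
\[
g_\lambda(y)=\frac{\E\phi(z)}s,\qquad\partial_\lambda F_\lambda(y)=-\frac1s\sum_j\mathcal D_j,
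\]
where
\[
\mathcal D_j=\E[w_j\phi(z)]+s^{-1}\E[w_jT]\,\E\phi'(z).
\]
Put $\bar\phi(z)=e^{2|z|}\phi(z)$. We shall construct variables $V_j\ge0$, independent of $Z$ and not depending on $y$, such that
\begin{equation}\label{eq:dom}
|\mathcal D_j|\le C\,\E[V_j\bar\phi(z)],\qquad\Big\|\sum_jV_j\Big\|_p\le C\delta .
\end{equation}
Given \eqref{eq:dom}, we have
\[
\frac{|\partial_\lambda F_\lambda(y)|}{g_\lambda(y)}\le C\,\E\Big[e^{2|Z|}\sum_jV_j\,\Big|\,T+sZ=y\Big].
\]
At $y=F_\lambda^{-1}(u)$ the left side equals $|\partial_\lambda F_\lambda^{-1}(u)|$. By Jensen's inequality, its $L^p(0,1)$ norm is at most $C\delta$. Integration over $\lambda$ then proves the lemma.

\emph{Step 2: first resampling.} For $|\beta|\le1$ and $k\le2$ we have $|\phi^{(k)}(z+\beta)|\le C\bar\phi(z)$. Put $\alpha=\nabla_{I_j}w_j$ and $\beta=\nabla_{I_j}T/s$. Resampling $I_j$ turns $z$ into $z+\beta$, which is independent of $w_j$. Hence
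\[
\E[w_j\phi(z)]=\tfrac12\E[\alpha(\phi(z)-\phi(z+\beta))],\qquad s^{-1}\E[w_jT]=\tfrac12\E[\alpha\beta].
\]
In the first expression, the event $|\beta|>1$ contributes at most $\E[|\alpha|\ind_{|\beta|>1}\phi(z)]$, by exchangeability. On $|\beta|\le1$ we use Taylor's formula. With $\gamma=\frac12\alpha\beta\ind_{|\beta|\le1}$, this gives
\begin{equation}\label{eq:first}
|\mathcal D_j|\le|\E[(\gamma-\E\gamma)\phi'(z)]|+C\,\E\Big[\big(|\alpha|(\beta^2\wedge1)+\E|\alpha|\beta^2\big)\bar\phi(z)\Big].
\end{equation}

\emph{Step 3: second resampling.} The variable $\gamma$ depends only on the pairs $(\eps_i,\eps_i')$ with $i\in I_{j-2}\cup\dots\cup I_{j+2}$. Replace these pairs by those of a further independent copy of the sequence of pairs. Denote the resulting values of $\alpha,\beta,\gamma,z$ by $\alpha^\dagger,\beta^\dagger,\gamma^\dagger,z+\beta'$. Splitting according to $|\beta'|\le1$ and $|\beta'|>1$ as before, we get
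\begin{align*}
|\E[(\gamma-\E\gamma)\phi'(z)]|&=\tfrac12|\E[(\gamma-\gamma^\dagger)(\phi'(z)-\phi'(z+\beta'))]|\\
&\le C\,\E[|\gamma-\gamma^\dagger|(|\beta'|\wedge1)\bar\phi(z)].
\end{align*}
Let $\mathsf A_j=|\alpha|+|\alpha^\dagger|$ and $\mathsf B_j=|\beta|+|\beta^\dagger|+|\beta'|$. Then $\|\mathsf A_j\|_{p+2}\le C\delta$ and $\|\mathsf B_j\|_{p+2}\le C\ell/s\le Cb^{-1/2}$. By \eqref{eq:first}, the first bound in \eqref{eq:dom} holds with
\[
V_j=\mathsf A_j(\mathsf B_j^2\wedge1)+\delta/b .
\]

\emph{Step 4: moments.} H\"older's inequality gives $\E V_j\le C\delta/b$ and
\[
\E V_j^p\le C\,\E[\mathsf A_j^p\mathsf B_j^2]+C(\delta/b)^p\le C\delta^p/b .
\]
The variable $V_j$ involves only coordinates in $I_{j-4}\cup\dots\cup I_{j+4}$, so each residue class of $j$ modulo $11$ is an independent family. For independent nonnegative variables, Rosenthal's inequality reads
\[
\E\Big(\sum V_j\Big)^p\le C\Big(\sum\E V_j\Big)^p+C\sum\E V_j^p .
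\]
This proves the second bound in \eqref{eq:dom}.
\end{proof}

\section{Proofs of Propositions \ref{prop:low} and \ref{prop:loc}}\label{sec:pf1}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Take $t_0,c_1,L_0$ from Lemma \ref{lem:decay}. If $c_1nt^2>2\log n$, both $\E e^{\ic t\tS_n}$ and $\psi_n(t)$ are $O(n^{-2})$, and the claim holds. So assume $c_1nt^2\le2\log n$. In this range the bound of Lemma \ref{lem:decay}(i) is $C\,\E|\Xi|e^{-c_1nt^2}$.

\emph{Step 1: removing one level.} Let $L_0\le L\le m/2$ and $T=T_{L,\lambda}$. The independence properties stated after \eqref{eq:nbh} give $\E[w_jT]=\E[w_jN_j]$ and
\[
\E[w_je^{\ic tT}]-\ic t\,\E[w_jT]\,\E e^{\ic tT}=\E[\Xi_je^{\ic tT}],
\]
where
\[
\Xi_j=w_j(1-e^{-\ic tN_j}-\ic tN_j)+\ic t\,(w_jN_j-\E w_jN_j)(1-e^{-\ic tN_j'}).
\]
We have $\E|\Xi_j|\le Ct^2c_LL$, and $\Xi_j$ depends on at most $11L$ consecutive innovations. Lemma \ref{lem:decay}(i) therefore applies, and summation over $j$ yields
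\begin{equation}\label{eq:level}
\big|\E[Re^{\ic tT}]-\ic t\,\E[RT]\,\E e^{\ic tT}\big|\le Cnt^2c_Le^{-c_1nt^2}.
\end{equation}
Put $v=\Var\tS_n$ and
\[
\Lambda(T)=e^{t^2(\Var T-v)/2}\,\E e^{\ic tT}.
\]
The derivative of $\Lambda(T_{L,\lambda})$ in $\lambda$ is $\ic t\,e^{t^2(\Var T-v)/2}$ times the difference in \eqref{eq:level}. Choose $L_1\ge L_0$ so large that the last bound in \eqref{eq:std} is at most $c_1n$ for $L\ge L_1$. Integrating over $\lambda$ and summing over $L_1\le L\le m/2$, we obtain
\begin{equation}\label{eq:chain}
|\E e^{\ic t\tS_n}-\Lambda(S^{[L_1]})|\le Cn|t|^3e^{-c_1nt^2/2}\sum_{L\ge L_1}c_L,
\end{equation}
with $C$ independent of $L_1$.

\emph{Step 2: a fixed range.} We use a recursion of the type introduced by Heinrich \cite{He}. In this step constants depend on $L_1$. The block sums $u_j$ of $X^{[L_1]}$ are $1$-dependent. Put $z_j=e^{\ic tu_j}-1$, $f_j=\E\prod_{i\le j}(1+z_i)$ and $f_0=f_{-1}=1$. Expanding the product from the right gives
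\[
f_j=f_{j-1}+\sum_{r=1}^je_{j,r}f_{j-r-1},\qquad e_{j,r}=\E[z_{j-r+1}\cdots z_j].
\]
Here $|e_{j,1}|\le Ct^2$. Applying Cauchy--Schwarz to the even and the odd factors gives $|e_{j,r}|\le(C|t|)^r$. For small $t$, induction on $j$ shows that $f_j/f_{j-1}=1+O(t^2)$. Inserting this in the recursion, with $e_{j,r}=0$ for $r>j$, we get
\[
\log(f_j/f_{j-1})=e_{j,1}+e_{j,2}+e_{j,3}+O(t^4).
\]
Expand these three terms to third order in $t$. The remainders are $o(|t|^3)$ uniformly in $j$ and $n$, because only finitely many joint laws occur. By $1$-dependence, the Taylor polynomials add up to the second and third moments of $S^{[L_1]}$. Hence
\[
\Lambda(S^{[L_1]})=\exp\big(-vt^2/2-\ic n\kappa_{L_1}t^3/6+o(n|t|^3)\big).
\]
In our range $n|t|^3\to0$, and $v=n\sigma^2+o(\sqrt n)$. So $\Lambda(S^{[L_1]})$ differs from $\psi_n(t)$ by at most
\[
\big(|\kappa_{L_1}-\kappa|+o(1)\big)(\sqrt n\,t^2+n|t|^3)e^{-c_1nt^2/2}.
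\]
Combine this with \eqref{eq:chain}. Letting $n\to\infty$ and then $L_1\to\infty$ proves the claim with $c_0=c_1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
By a smooth partition of unity, it suffices to treat two cases.

If the support of $\hat f$ is disjoint from $\Gamma$, replace $S_n$ by $\tS_n$ using Lemma \ref{lem:repl}. Fourier inversion and Lemma \ref{lem:decay}(ii) then give $\E f(S_n-y)=o(n^{-1/2})$.

In the second case $f(u)=e^{\ic t_1u}f_0(u)$, where $t_1\in\Gamma$ and $\hat f_0$ is supported in $[-t_0,t_0]$. Put $\chi_k=e^{\ic t_1G_k}$. By Proposition \ref{prop:span}, whose proof below uses only Lemma \ref{lem:basic}, and by Lemma \ref{lem:repl},
\[
\E f(S_n-y)=e^{\ic t_1(na-y)}\,\E[\chi_n\bar\chi_0f_0(\tS_n-y)]+o(n^{-1/2}).
\]
For $j\le n$, the congruence \eqref{eq:cob} and the definition of $\Gamma$ show that
\[
\chi_n/\chi_n^{\{j\}}=\exp\Big(\ic t_1\sum_{k=j}^n\nabla_jX_k\Big)=\exp\Big(-\ic t_1\sum_{k>n}\nabla_jX_k\Big).
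\]
Thus $\max_{j\in J_1}\|\nabla_j\chi_n\|_2=o(n^{-1/2})$. Let $r=\lfloor\sqrt n\rfloor$ and $\chi_n'=\E[\chi_n|\eps_n,\dots,\eps_{n-r+1}]$, so that $\|\chi_n-\chi_n'\|_2\to0$. Lemma \ref{lem:conc} with $\Xi=|\chi_n-\chi_n'|$ and $J=J_1$ shows that replacing $\chi_n$ by $\chi_n'$ costs $o(n^{-1/2})$.

The weight $\Xi_n=\chi_n'\bar\chi_0$ has mean $|\E e^{\ic t_1G}|^2$, and depends only on the innovations in $A=(-\infty,0]\cup(n-r,n]$. By Lemma \ref{lem:basic}(i), $\|\nabla_A\tS_n\|_2^2\le Cr=o(n)$. The variable $\tS_n^A$ has the law of $\tS_n$ and is independent of $\Xi_n$. By Proposition \ref{prop:low}, it follows that for every $\tau\in\R$
\[
\E[\Xi_ne^{\ic\tau\tS_n/\sqrt n}]\to|\E e^{\ic t_1G}|^2e^{-\sigma^2\tau^2/2}.
\]
Now
\[
\sqrt n\,\E[\Xi_nf_0(\tS_n-y)]=\frac1{2\pi}\int\hat f_0(\tau/\sqrt n)\,e^{-\ic\tau y/\sqrt n}\,\E[\Xi_ne^{\ic\tau\tS_n/\sqrt n}]\,d\tau .
\]
By Lemma \ref{lem:decay}(i), the integrand is at most $C(e^{-c_1\tau^2}+n^{-2})\ind_{|\tau|\le t_0\sqrt n}$ in modulus. Dominated convergence gives the value
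\[
\sigma^{-1}\hat f_0(0)\,|\E e^{\ic t_1G}|^2\phi\big(y/(\sigma\sqrt n)\big)+o(1),
\]
uniformly in $y$. Since $\hat f_0(0)=\hat f(t_1)$, the proof is complete.
\end{proof}

\section{Proofs of Propositions \ref{prop:smooth} and \ref{prop:comp}}\label{sec:pf2}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Put $v=\Var\tS_n+\eta^2\sigma^2n$. For a centred variable $T$ with $\Var T\le v$, write $\langle T\rangle=T+\sqrt{v-\Var T}\,Z$. By \eqref{eq:tilde}, it suffices to prove $\langle\tS_n\rangle\approx\langle0\rangle$. Fix $\epsilon>0$.

If $L_1$ is large, \eqref{eq:std} gives $v-\Var T_{L,\lambda}\ge\frac34\eta^2\sigma^2n$ for $L_1\le L\le m/2$. Lemma \ref{lem:transport} applies to each standard array, with $\ell=C\sqrt L$, $\delta=Cc_L$ and $\nu$ independent of $L$. After increasing $L_1$ we thus have
\[
W_p(\langle\tS_n\rangle,\langle S^{[L_1]}\rangle)\le C_\eta\sum_{L\ge L_1}c_L\le\epsilon .
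\]

Next, let $\bar X_k$ be $X_k^{[L_1]}\ind\{|X_k^{[L_1]}|\le M\}$ minus its mean, and put $\bar S=\sum_{k\le n}\bar X_k$. Consider the array of scale $L_1$ formed by the block sums of $\bar X$ and of $X^{[L_1]}-\bar X$. We have $\|X_0^{[L_1]}-\bar X_0\|_{p+2}\to0$ as $M\to\infty$. For large $M$, therefore, $v-\Var T_\lambda\ge\frac12\eta^2\sigma^2n$ along this array, and Lemma \ref{lem:transport} gives $W_p(\langle S^{[L_1]}\rangle,\langle\bar S\rangle)\le\epsilon$.

Finally, take $u_j=0$ and let $w_j$ be the block sums of $\bar X$. These are bounded, so Lemma \ref{lem:transport} applies with $p+2$ in place of $p$. It shows that $W_{p+2}(\langle\bar S\rangle,\langle0\rangle)$ is bounded in $n$.

The difference of the quantile functions of $\langle\tS_n\rangle$ and $\langle0\rangle$ is thus the sum of a function of $L^p$ norm at most $2\epsilon$ and a function bounded in $L^{p+2}$. As $\epsilon$ is arbitrary, its $p$th power is uniformly integrable.
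\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Put $s=\sigma\sqrt n$. Let $\phi_s$ be the centred normal density with standard deviation $s$, and let $g$ be the density of $\tS_n+Y$. Proposition \ref{prop:low}, Fourier inversion and $\varphi_Y(t)=1+O(t^2)$ give
\begin{equation}\label{eq:dens}
\sup_y|g(y)-\phi_s(y)|\le Cs^{-2}.
\end{equation}
Put $K=p(p+2)$. Choose $N\ge8K$ and $\eta>0$ with $8\eta^2K\le1$. Let $\tau=s\sqrt{\log s}$ and
\[
r=(1-s^{-1/4})\,\phi_{s\sqrt{1-\eta^2}}\,\ind_{[-\tau/2,\tau/2]} .
\]
Then $\|r\|_1\ge1-3s^{-1/8}$. On $[-\tau,\tau]$ we have $\phi_s\ge cs^{-3/2}$, so \eqref{eq:dens} gives
\[
g\ge(1-s^{-1/4})\phi_s\ge\phi_{\eta s}*r\quad\text{on }[-\tau,\tau].
\]
The mass of $\phi_{\eta s}*r$ outside this interval is at most $2s^{-1/(8\eta^2)}\le2s^{-K}$. Put $e=(g-\phi_{\eta s}*r)_+$ and $\bar g=\phi_{\eta s}*r+e$. It follows that
\[
\|\bar g-g\|_1\le2s^{-K},\qquad\|e\|_1\le Cs^{-1/8}.
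\]
By telescoping,
\[
\bar g^{*N}=\phi_{\eta s}*r'+e^{*N},\qquad r'=r*\sum_{i=0}^{N-1}e^{*i}*\bar g^{*(N-1-i)}\ge0 .
\]
Hence $\|g^{*N}-\phi_{\eta s}*r'\|_1\le Cs^{-K}$. Let $V_n$ have density $r'/\|r'\|_1$. Since $e\le g$ and $\bar g\le g+\phi_s$, we have $\|V_n\|_{p+2}\le Cs$.

We can now couple a variable with density $g^{*N}$ and $\eta sZ+V_n$ so that they differ with probability at most $Cs^{-K}$. By H\"older's inequality, their distance in $L^p$ is at most
\[
Cs\cdot s^{-K(1/p-1/(p+2))}=Cs^{-1}.
\]
Removing the $N$ copies of $Y$ changes the sum by a variable that is bounded in $L^{p+2}$.
\end{proof}

\section{Proofs of Section \ref{sec:K}}\label{sec:pfK}

\begin{proof}[Proof of Proposition \ref{prop:span}]
Let $t=2\pi/h$. By Lemma \ref{lem:basic}(i) and \eqref{eq:sum}, the series
\[
B_i=\sum_{k>i}\nabla_{(-\infty,i]}X_k
\]
converges in $L^q$. Write $\pi_i=(\eps_j)_{j\le i}$ and $\pi_i'=(\eps_j')_{j\le i}$. Resampling one $\eps_j$ with $j\ge1$ changes $B_0$ by the difference of two copies of $\xi$, and hence leaves $e^{\ic tB_0}$ unchanged. By Lemma \ref{lem:basic}(i), $e^{\ic tB_0}$ is a.s.\ a function $\Pi(\pi_0,\pi_0')$ of the two pasts alone.

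For a third independent past $\pi_0''$, the definition of $B_0$ gives
\[
\Pi(\pi_0,\pi_0')=\Pi(\pi_0,\pi_0'')/\Pi(\pi_0',\pi_0'')\quad\text{a.s.}
\]
Fixing a typical value of $\pi_0''$, we find a measurable function $\mathsf u$ with $|\mathsf u|=1$ and $e^{\ic tB_i}=\mathsf u(\pi_i)/\mathsf u(\pi_i')$ for all $i$.

Now replace first $\pi_0$ and then $\eps_1$. This shows that $\nabla_{(-\infty,1]}X_1+B_1-B_0$ is a copy of $\xi$. So $e^{\ic tX_1}\mathsf u(\pi_1)/\mathsf u(\pi_0)$ equals its value computed from $\pi_1'$. A variable that equals an independent copy of itself is constant. Writing this constant as $e^{\ic ta}$ and $\mathsf u(\pi_k)=e^{-\ic tG_k}$, we obtain \eqref{eq:cob}.

If $(\tilde a,\tilde G)$ is another solution, then $e^{\ic t(G_0-\tilde G_0)}$ is an eigenfunction of the Bernoulli shift, hence constant. This gives uniqueness.

Finally, suppose the congruence holds modulo $h'$, and put $\chi_n=e^{2\pi\ic G_n/h'}$. Then $\exp(2\pi\ic\sum_{k=0}^n\nabla_0X_k/h')=\chi_n/\chi_n^{\{0\}}$. This tends to one in $L^2$, because $\|\chi_n-\E[\chi_n|\eps_n,\dots,\eps_1]\|_2\to0$. So $\xi\in h'\Z$ a.s.
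\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All estimates are uniform in $y$. Write $x=y/(\sigma\sqrt n)$, and let $K_\epsilon$ be the distribution function of $\epsilon Y$.

\emph{Step 1: smoothed distribution functions.} Lemma \ref{lem:repl}, applied to $K_1$, allows us to replace $S_n$ by $\tS_n$ in $\P(S_n+Y\le y)$. By Proposition \ref{prop:low},
\[
\int_{\R}\big|\varphi_Y(t)\,\E e^{\ic t\tS_n}-\psi_n(t)\big|\frac{dt}{|t|}=o(n^{-1/2}).
\]
Fourier inversion gives $\P(S_n+Y\le y)=\Psi_n(y)+o(n^{-1/2})$.

For fixed $\epsilon>0$, the function $f=K_1-K_\epsilon$ is a Schwartz function, and
\[
\P(S_n+\epsilon Y\le y)-\P(S_n+Y\le y)=\E f(S_n-y).
\]
Its transform $\hat f(t)=(\varphi_Y(t)-\varphi_Y(\epsilon t))/(\ic t)$ has compact support. It vanishes at $0$ and equals $-\varphi_Y(\epsilon t)/(\ic t)$ on $\Gamma\setminus\{0\}$. The sum in Proposition \ref{prop:loc} is therefore the Fourier series of $\E\omega(y-na-\epsilon Y)$. Thus
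\begin{equation}\label{eq:smoothed}
\P(S_n+\epsilon Y\le y)=\Psi_n(y)+\frac{\phi(x)}{\sigma\sqrt n}\,\E\omega(y-na-\epsilon Y)+o(n^{-1/2}).
\end{equation}

\emph{Step 2: removing the smoothing.} Fix $\delta>0$, and put
\[
\Delta_\epsilon=\E\big[(1+\epsilon|Y|)\ind\{\epsilon|Y|>\delta/2\}\big].
\]
Then $\Delta_\epsilon\to0$ as $\epsilon\to0$. Conditioning on $Y$ and using Lemma \ref{lem:conc}, we get
\[
\P(S_n\le y)\le\P(S_n+\epsilon Y\le y+\delta/2)+C\Delta_\epsilon n^{-1/2}.
\]
Since $\mathcal R$ is nondecreasing, $\omega$ is bounded and $\E Y=0$,
\[
\E\omega(u-\epsilon Y)=\E\mathcal R(u-\epsilon Y)-u\le\omega(u+\delta/2)+\delta/2+C\Delta_\epsilon .
\]
Moreover,
\[
\Psi_n(y+\delta)-\Psi_n(y+\delta/2)=\frac{\phi(x)}{\sigma\sqrt n}\,\frac\delta2+O(n^{-1}).
\]
With \eqref{eq:smoothed}, these bounds give
\[
\P(S_n\le y)\le\Upsilon_n(y+\delta)+(C\Delta_\epsilon+o(1))n^{-1/2}.
\]
Choose $\epsilon$ with $C\Delta_\epsilon<\delta/2$. The lower bound is symmetric. So \eqref{eq:main} holds with any fixed $\delta$ for large $n$, and hence with some sequence $\delta_n\to0$.

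\emph{Step 3: the uniform statement.} If $h=0$ or $G$ has no atoms, $\omega$ is uniformly continuous, and the shifts change $\Upsilon_n$ by $o(n^{-1/2})$. If $h>0$ and $G$ is constant, then $S_n\in na+h\Z$. On each interval $na+[kh,(k+1)h)$, the function $\P(S_n\le y)$ is constant and $\Upsilon_n$ varies by $O(n^{-1})$. It suffices to apply \eqref{eq:main} at the midpoints.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
The upper bounds for both limits follow from \eqref{eq:main}, since $\sup|\Psi_n'|\le Cn^{-1/2}$ and $|1-x^2|\phi(x)\le\phi(0)$. For the lower bounds we may assume $h>0$, as $y=0$ settles the other case. Choose a continuity point $u$ of $\omega$ at which $|\omega(u)|$ is close to $\|\omega\|_\infty$ and $\kappa\omega(u)\ge0$. This is possible because $\omega$ is right continuous, has countably many jumps, and is odd elsewhere. Apply \eqref{eq:main} at the point $y\in[0,h)$ with $y\equiv na+u$.

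Thus (i) and (ii) are both equivalent to $\omega=0$. By the formula for the Fourier coefficients, this means that $\E e^{\ic tG}=0$ for all $t\in\Gamma\setminus\{0\}$, which is (iv). For $t\notin\Gamma$, Lemma \ref{lem:decay}(ii) and \eqref{eq:tilde} give $\E e^{\ic tS_n}\to0$. For $t\in\Gamma$, mixing of the shift gives
\[
|\E e^{\ic tS_n}|=|\E e^{\ic t(G_n-G_0)}|\to|\E e^{\ic tG}|^2 .
\]
So (iii) and (iv) are equivalent.
\end{proof}

\section{Proofs of Section \ref{sec:W}}\label{sec:pfW}

\begin{proof}[Proof of Theorem \ref{thm:wass}]
\emph{Step 1: uniform integrability.} We show that $S_n\approx\sigma\sqrt n\,Z$. Take $N$ and $\eta$ from Proposition \ref{prop:comp}, and put $n'=\lfloor n/(N+1)\rfloor$ and $s=\sigma\sqrt{n'}$. Replace $X_k$ by $X_k^{[m(n')]}$, discard the at most $N$ summands with $k>(N+1)n'$, and cut the rest into $N+1$ pieces of length $n'$. In each piece, replace all innovations preceding it by an independent copy, using a different copy for each piece. By Lemma \ref{lem:basic}(i), (ii) and \eqref{eq:sum}, the total change is bounded in $L^{p+2}$. Hence
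\[
S_n\approx\Sigma_0+\Sigma_1+\dots+\Sigma_N,
\]
where the $\Sigma_i$ are independent copies of $\tS_{n'}$.

Let $Z_0$ be another standard normal variable. Using Proposition \ref{prop:comp}, then Proposition \ref{prop:smooth}, and then Proposition \ref{prop:comp} again,
\[
S_n\approx\Sigma_0+\eta sZ+V_{n'}\approx sZ_0+\eta sZ+V_{n'}\approx sZ_0+\Sigma_1+\dots+\Sigma_N .
\]
The summand $sZ_0$ now provides the smoothing. Applying Proposition \ref{prop:smooth} with $\eta=1$ to $\Sigma_1,\dots,\Sigma_N$ in turn gives $S_n\approx s\sqrt{N+1}\,Z\approx\sigma\sqrt n\,Z$.

\emph{Step 2: convergence in probability.} Write $\zeta_n(z)$ for the value of $\zeta_n$ at $Z=z$. For bounded $z$ and bounded $y-\zeta_n(z)$, Taylor's formula gives
\[
\Upsilon_n(y)=\Phi(z)+\frac{\phi(z)}{\sigma\sqrt n}\Big(\mathcal R(y-na)-(\zeta_n(z)-na)\Big)+O(n^{-1}).
\]
Fix $\delta>0$ and put $\zeta=\zeta_n(z)-na$. For large $n$, \eqref{eq:main} and the monotonicity of $\mathcal R$ show that $\P(S_n\le y)>\Phi(z)$ at $y=na+\mathcal R^{-1}(\zeta+\delta)+\delta$, and that $\P(S_n\le y)<\Phi(z)$ at $y=na+\mathcal R^{-1}(\zeta-\delta)-\delta$. Hence, uniformly for bounded $z$,
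\begin{equation}\label{eq:sand}
\mathcal R^{-1}(\zeta-\delta)-\delta\le Q_{S_n}(\Phi(z))-na\le\mathcal R^{-1}(\zeta+\delta)+\delta .
\end{equation}
If $h=0$, the variable in \eqref{eq:quant} therefore tends to zero in probability.

Let $h>0$. By the Riemann--Lebesgue lemma, $(Z,\,\zeta_n-na\bmod h)$ converges in law to $(Z,U)$. The function $\varrho$ is bounded, periodic and continuous outside a countable set. So the expected length of the interval in \eqref{eq:sand}, at $z=Z$, tends to
\[
4\delta+\E\varrho(U+\delta)-\E\varrho(U-\delta)=4\delta .
\]
The interval contains $\mathcal R^{-1}(\zeta)$, and $\delta$ is arbitrary. Thus the variable in \eqref{eq:quant} again tends to zero in probability.

By Step 1 its $p$th power is uniformly integrable, which proves \eqref{eq:quant}. The limit of $\sqrt n\,W_p$ follows because $(Z,\varrho(\zeta_n-na))$ converges in law to $(Z,\varrho(U))$ and $\varrho$ is bounded.
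\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
The sequence $(M_k)$ satisfies Assumption \ref{ass} with span zero and the same $\sigma$ and $\kappa$. Apply \eqref{eq:quant} to both sequences and subtract. This gives
\[
W_p(S_n,M_1+\dots+M_n)=\|\varrho(\zeta_n-na)\|_p+o(1)\to\|\varrho(U)\|_p .
\]
The limit is zero if and only if $\mathcal R^{-1}$ is the identity almost everywhere, that is, if and only if $\omega=0$.
\end{proof}

\end{document}
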